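# Shortest paths in terrain-like graphs by growing two intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Froese and Renken showed that the distance $d$ between two vertices of a terrain-like graph can be computed in $O(d\log\Delta)$ time, where $\Delta$ is the maximum degree, and in $O(d)$ time after quadratic preprocessing. We give a short, self-contained proof. We grow an interval around each of the two vertices, and every step reduces the distance between the intervals by exactly one. When neither interval can grow without meeting the other, their distance is at most three. The proof also improves the running time to $O(d+\log\Delta)$ and yields a distance oracle with logarithmic query time.

## 1. Introduction

A graph $G=(V,E)$ on the ordered vertex set $V=\{1,\dots,n\}$ is *terrain-like* [1] if it has the *X-property*:

$$
a<b<c<e \ \text{ and }\ ac,\,be\in E \quad\Longrightarrow\quad ae\in E. \tag{X}
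$$

Visibility graphs of terrains have this property, as do all their induced subgraphs. Reversing the vertex order preserves (X), so we may use left–right symmetry.

As in [4], the graph is given by sorted adjacency arrays. Write $N[v]$ for the closed neighbourhood of $v$. The extreme neighbours

$$\ell(v)=\min N[v],\qquad r(v)=\max N[v]$$

can be read in constant time. A *search* returns

$$p(u,v)=\max\{w\in N[u]: w\le v\},$$

or $-\infty$ if this set is empty. In particular, one search decides whether $v\in N[u]$. A search takes $O(\log\Delta)$ time by bisection. It takes constant time once all answers have been tabulated, which costs $O(n^2)$ time.

### Previous results

The following is the main theorem of Froese and Renken [4] (Theorem 4.9 of the arXiv version and the discussion after it).

> Let $s<t$ be vertices at finite distance $d$ in a terrain-like graph. Then $d$ can be computed in $O(d)$ time, excluding the time for searches and their mirror images. Hence it can be computed in $O(d\log\Delta)$ time, or in $O(d)$ time after $O(n^2)$ preprocessing.

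Their proof is the only one I know of. It uses seven lemmas and a corollary. It classifies how a shortest path can cross itself, puts shortest paths into a normal form by an exchange argument, and derives three ways in which explorations from $s$ and $t$ can meet. It then verifies an algorithm that monitors all three, using distance labels and two sorted candidate lists.

Later work gives fast breadth-first search, with bounds that are not output-sensitive. Katz, Saban and Sharir [5] perform it in near-linear time on visibility graphs over a geometrically given terrain. Cardinal and Yuditsky [2] show that terrain-like graphs have biclique partitions of size $O(n\log^3 n)$. Given such a partition, breadth-first search takes time proportional to its size.

### What is new

We prove the theorem of Froese and Renken, for the same graphs and the same input model, with a simpler algorithm and in a stronger form.

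**Theorem.** *Let $s<t$ be vertices at finite distance $d$ in a terrain-like graph. Then $d$ and a shortest $s$–$t$ path can be computed with $O(d)$ elementary steps and at most 16 searches. The total time is therefore $O(d+\log\Delta)$, or $O(d)$ after $O(n^2)$ preprocessing.*

The new idea is to track the distance between two disjoint *intervals* of vertices. This quantity obeys an exact recurrence, so no classification or normal form of shortest paths is needed. Sections 2 and 3 contain the whole proof, which uses only (X). Section 4 derives a distance oracle as a by-product.

Some ingredients have precedents. Following the leftmost and rightmost reachable vertices is an idea of [4], and the three-edge detour in Lemma 2 is one of the cases there. Chiu et al. [3] use the interval spanned by a vertex's extreme neighbours for routing in histogram polygons. They show that in simple histograms a path can leave this interval only through its ends. The guarded intervals below have a weaker version of that property.

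## 2. Three lemmas

For nonempty vertex sets $A$ and $B$, let $\operatorname{dist}(A,B)$ be the least number of edges on a path from $A$ to $B$, or $\infty$ if there is no such path. Put $N[A]=\bigcup_{v\in A}N[v]$.

An *interval* is a set $I=[a,b]=\{v\in V:a\le v\le b\}$ with $a\le b$. Its set of *ends* is $\partial I=\{a,b\}$. We write $I<J$ if $\max I<\min J$. Define

$$I^+=\text{the smallest interval containing }N[I].$$

Call $I$ **guarded** if every vertex outside $I$ that has a neighbour in $I$ is adjacent to an end of $I$. A single vertex is a guarded interval. A guarded interval $I=[a,b]$ has two immediate properties.

**(G1)** $I^+=[\min(\ell(a),\ell(b)),\ \max(r(a),r(b))]$.

This holds because $N[I]=I\cup N[a]\cup N[b]$.

**(G2)** $\operatorname{dist}(I,Y)=\operatorname{dist}(\partial I,Y)$ for every nonempty $Y$ disjoint from $I$.

Indeed, the second vertex of a shortest path from $I$ to $Y$ lies outside $I$, so the first vertex can be replaced by an end of $I$.

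**Lemma 1 (growth).** *For every interval $I$, the interval $I^+$ is guarded. Moreover, for every nonempty $Y$ disjoint from $I^+$,*

$$\operatorname{dist}(I,Y)=1+\operatorname{dist}(I^+,Y).$$

*Proof.* Write $I^+=[a,b]$, and let $yz$ be an edge with $y\in I^+$ and $z\notin I^+$. We must show that $z$ is adjacent to $a$ or $b$. We may assume $a<y<b$ and, by symmetry, $z>b$. Since $z\notin I^+$, it has no neighbour in $I$. Hence $y\notin I$.

- If $y$ is left of $I$, then so is $a$, and therefore $a$ has a neighbour $c\in I$. Applying (X) to $a<y<c<z$ gives the edge $az$, as required.
- If $y$ is right of $I$, then so is $b$, and therefore $b$ has a neighbour $c\in I$. Applying (X) to $c<y<b<z$ gives the edge $cz$, which is impossible.

So $I^+$ is guarded.

The second vertex of any path from $I$ to $Y$ lies in $I^+$, which gives "$\ge$" in the identity. Both ends of $I^+$ lie in $N[I]$, so $\operatorname{dist}(I,Y)\le 1+\operatorname{dist}(\partial I^+,Y)$. By (G2), this gives "$\le$". ∎

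**Lemma 2 (stopping).** *Let $I<J$ be guarded intervals such that $I^+$ meets $J$ and $J^+$ meets $I$. Then $\operatorname{dist}(I,J)\le3$.*

*Proof.* By (G1), there are ends $u\in\partial I$ and $v\in\partial J$ with $r(u)\ge\min J$ and $\ell(v)\le\max I$. If $r(u)\in J$ or $\ell(v)\in I$, the distance is 1. Otherwise $\ell(v)<u<v<r(u)$, and (X) makes $\ell(v)$ adjacent to $r(u)$. Then $u,\ r(u),\ \ell(v),\ v$ is a path. ∎

**Lemma 3 (distance two).** *If nonadjacent vertices $u<v$ have a common neighbour, then one of $\ell(u)$, $p(u,v)$, $r(v)$ is a common neighbour.*

*Proof.* Let $z$ be a common neighbour.

If $z>v$, then either $r(v)=z$ or (X) applies to $u<v<z<r(v)$. In both cases $r(v)$ is a common neighbour. Symmetrically, if $z<u$, then $\ell(u)$ is a common neighbour.

If $u<z<v$, then $z\le p(u,v)<v$. If the first inequality were strict, applying (X) to $u<z<p(u,v)<v$ would give the edge $uv$. So $p(u,v)=z$. ∎

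## 3. The algorithm and the proof of the theorem

> 1. Set $I\leftarrow\{s\}$, $J\leftarrow\{t\}$ and $k\leftarrow0$.
> 2. While $I^+\cap J=\emptyset$, set $I\leftarrow I^+$ and $k\leftarrow k+1$.
> 3. While $J^+\cap I=\emptyset$, set $J\leftarrow J^+$ and $k\leftarrow k+1$.
> 4. Consider the at most four pairs $(u,v)\in\partial I\times\partial J$.
>    - If some pair is adjacent, return $k+1$.
>    - Otherwise, if some pair has a common neighbour among $\ell(u)$, $p(u,v)$, $r(v)$, return $k+2$.
>    - Otherwise, return $k+3$.

**Correctness.** The following invariant holds after line 1, and by Lemma 1 both loops preserve it:

$$
I<J\text{ are guarded intervals, and }\ d=k+\operatorname{dist}(I,J). \tag{1}
$$

Since $\operatorname{dist}(I,J)\ge1$, the loops make at most $d-1$ iterations in total.

After line 2, $I^+$ meets $J$. This remains true during line 3, which only enlarges $J$. After line 3, $J^+$ also meets $I$. By Lemma 2, $\delta=\operatorname{dist}(I,J)$ is now 1, 2 or 3. Applying (G2) to both intervals gives $\delta=\operatorname{dist}(\partial I,\partial J)$. By Lemma 3, line 4 therefore returns $k+\delta=d$.

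**Running time.** Store each interval by its ends. By (G1), an iteration takes constant time and makes no search. Line 4 makes at most four searches per pair: one finds $p(u,v)$ and decides adjacency, and three test the candidates. This gives at most 16 searches.

**Reporting a path.** A path of length $\delta$ from an end $u$ of $I$ to an end $v$ of $J$ is found in line 4 if $\delta\le2$, and is given in the proof of Lemma 2 if $\delta=3$. By (G1), each end of a newly grown interval is equal or adjacent to an end of the previous interval, and we record which one. Following these records from $u$ back to $s$ and from $v$ back to $t$ adds at most $k$ edges. The result is an $s$–$t$ walk with at most $k+\delta=d$ edges, hence a shortest path.

This proves the theorem. ∎

**Remark (unreachable targets).** Invariant (1) also holds when $d=\infty$. By Lemma 2, line 4 is then never reached. So within $n$ iterations some iteration leaves its interval unchanged. By (1), this cannot happen when $d$ is finite. The algorithm can therefore return $\infty$ as soon as it happens.

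## 4. A by-product: logarithmic query time

Each loop iterates a single map, so the standard doubling technique applies.

**Corollary.** *Given the sorted adjacency arrays of a terrain-like graph, one can build in $O(n\log n)$ time an additional table of $O(n\log n)$ words with which any distance can be computed in $O(\log n)$ time.*

*Proof.* Let $I^{(j)}$ be the result of applying $I\mapsto I^+$ exactly $j$ times. For a guarded interval $I=[a,b]$, let $B_j$ be the set of vertices at distance at most $j$ from $\partial I$. Induction on $j$ gives

$$\partial I^{(j)}\subseteq B_j\subseteq I^{(j)}.$$

The first inclusion follows from Lemma 1 and (G1), and the second from the definition of $I^+$. So $I^{(j)}$ is the smallest interval containing $B_j$. Applying this to $I$, $\{a\}$ and $\{b\}$ shows that

$$
I^{(j)}\text{ is the smallest interval containing }\{a\}^{(j)}\cup\{b\}^{(j)}. \tag{2}
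$$

Let $h=\lceil\log_2n\rceil$. For $0\le i\le h$, level $i$ of the table stores $\{v\}^{(2^i)}$ for every vertex $v$. Level 0 consists of the intervals $[\ell(v),r(v)]$. By (2), level $i$ gives $I^{(2^i)}$ in constant time for any guarded $I$. Taking $I=\{v\}^{(2^i)}$ gives each entry of level $i+1$ in constant time.

To answer a query, replace line 2 by the following, and replace line 3 likewise.

> For $i=h,h-1,\dots,0$: if $I^{(2^i)}\cap J=\emptyset$, set $I\leftarrow I^{(2^i)}$ and $k\leftarrow k+2^i$.

The intervals $I^{(j)}$ are nested, so this simulates the original loop until it stops or has made $2^{h+1}-1\ge n$ iterations. If $d$ is finite, both loops are simulated completely and $k<n$. If $d=\infty$, one of the original loops never stops, so $k\ge n$. We return $\infty$ if $k\ge n$, and otherwise execute line 4. The total time is $O(\log n)$. ∎
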